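# Noetherianity of graded Calabi–Yau algebras of dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a graded twisted 3-Calabi–Yau algebra of finite Gelfand–Kirillov dimension is noetherian, prime, Auslander regular and Cohen–Macaulay of GK dimension 3, provided its weighted quiver satisfies a numerical positivity condition. Nothing further is assumed about the potential. The condition holds for quivers with normal adjacency matrix, for quivers of consistent dimer models, and for quivers of geometric helices on del Pezzo surfaces. We also construct a connected graded 3-Calabi–Yau algebra that is not coherent.

## 1. Introduction

Bocklandt [Bo] showed that graded 3-Calabi–Yau algebras are defined by superpotentials, and computed their Hilbert series. Are those of polynomial growth noetherian? This is the Artin–Schelter conjecture [AS] for quivers, and it is recorded as open by Reyes and Rogalski [RR1]. The best previous results I know are these.

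- In dimension at most 2 the answer is yes [RR1].
- In dimension 3 with one vertex, the algebras are noetherian, Auslander regular, Cohen–Macaulay domains [ATV1, ATV2, Le, St]. The proofs depend on point schemes and a classification.
- With several vertices, the answer was known for particular constructions, such as skew group rings, dimer algebras with their standard potential [Br], and quiver down-up algebras [GK].
- For normal adjacency matrices, and for few vertices, the numerical types of polynomial growth were studied in [RR2, GR].

### Setting

Let k be any field. Let A = ⊕_{n≥0} A_n be locally finite, with A_0 = S = ke_1 × ⋯ × ke_q. We call A *twisted 3-Calabi–Yau* if it is perfect as a bimodule and

$$\mathrm{RHom}_{A^e}(A,A^e)\cong A_\nu(\ell)[-3]$$

for a graded automorphism ν and an integer ℓ. This includes Bocklandt's algebras and all three-dimensional Artin–Schelter regular algebras [RRZ].

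The minimal generators of A form a quiver Q whose arrows have positive degrees. An arrow a: i → j lies in e_iAe_j. **We assume throughout that Q is connected.**

Let π be the permutation of the vertices determined by ν, with matrix Π. Put N(t)_{ij} = Σ_{a:i→j} t^{deg a}, and let H_{ij}(t) be the Hilbert series of e_iAe_j. By [RR2, Theorems 1.1 and 1.3],

$$H(t)=p(t)^{-1},\qquad p(t)=I-N(t)+t^\ell\,\Pi N(t^{-1})^T-t^\ell\,\Pi, \tag{1}$$

and Π commutes with p(t). Thus H depends only on the *type* (Q, deg, π, ℓ).

**Definition.** A type has *positive slopes* if there are positive integers w_i = w_{π(i)} with the following property. Put h_i = Σ_j H_{ij}w_j. Then for every arrow a: i → j, the rational function

$$t^{\deg a}\,h_j(t)/h_i(t)$$

has a finite nonzero value and a positive derivative at t = 1.

In geometric examples this says that arrows increase the slopes of the corresponding vector bundles. Physicists call it positivity of the R-charges.

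### Results

**Theorem A.** *Let A be twisted 3-Calabi–Yau, of finite GK dimension, and of a type with positive slopes. Then A is left and right noetherian, prime, Auslander regular and Cohen–Macaulay, and GKdim A = 3. If all the ratios h_j/h_i equal 1 at t = 1, then A is a piecewise domain.*

The Auslander and Cohen–Macaulay conditions refer to finitely generated graded modules. A *piecewise domain* is an algebra in which ab ≠ 0 for all nonzero a ∈ e_iAe_j and b ∈ e_jAe_l. Finite GK dimension is necessary: otherwise A has exponential growth [RR2] and is not noetherian [SZ].

**Corollary B.** *The conclusions of Theorem A hold for every twisted 3-Calabi–Yau algebra A of finite GK dimension in each of the following cases.*

1. *The arrows have degree 1, and the adjacency matrix M and its transpose have a common positive eigenvector. This covers all normal M, all regular quivers, and all McKay quivers of finite subgroups of GL_3(ℂ).*
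2. *A is a piecewise domain of GK dimension 3, or merely has the same type as one. This covers every homogeneous Calabi–Yau potential on the weighted quiver of a consistent dimer model on a torus, of the same degree as the dimer potential.*
3. *A has the type of the rolled-up algebra of a geometric helix of vector bundles on a del Pezzo surface. These are the quivers used in [OU] to define noncommutative del Pezzo surfaces.*

With one vertex, positivity of slopes is automatic. So we also get a classification-free proof that three-dimensional Artin–Schelter regular algebras are noetherian domains, over any field and with generators in any degrees.

The first step of the proof is coherence. Bondal conjectured that connected regular algebras of arbitrary growth are graded coherent. This is true in dimension at most 2. Gélinas [Ge] disproved it in dimensions at least 4 and left dimension 3 open. We settle that case.

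**Theorem C.** *There is a connected graded 3-Calabi–Yau algebra on eight generators that is not graded coherent.*

**What is not proved.** I have not removed the slope condition from Theorem A. The question of Reyes and Rogalski remains open for types that fail it, and in higher dimensions.

**Sources of ideas.** Truncated minimal resolutions were used in the noetherian setting by De Naeghel and Van den Bergh [DV]. Lemma 5.2 is analogous to the positivity of truncated functionals in Boij–Söderberg theory. The use of the double Ext spectral sequence follows [ATV2, Le]. The main new arguments are in Sections 3 and 4, and they use no chain condition on A.

## 2. Preliminaries

Modules are graded right modules, and every statement has a left-hand version. Write 𝔪 = A_{≥1}, write M* for the graded k-dual, and put E^iM = Ext^i_A(M,A). A module is *perfect* if it has a finite resolution by finitely generated projectives.

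### Duality

For finite-dimensional T and arbitrary M, the Calabi–Yau condition gives

$$\mathrm{Ext}^i(T,M)\cong \mathrm{Tor}_{3-i}(M,T^*)(\ell),$$

where T* is twisted by ν^{±1} (see [VdB, RR1]). We use the following standard consequences.

**(D1)** A has global dimension 3. The minimal resolution of S is

$$0\to A(-\ell)\to P_2\to P_1\to A\to S\to0,$$

with P_1, P_2 finitely generated in degrees strictly between 0 and ℓ. In particular, arrows have degree less than ℓ. Also Tor_i(M,S)_n is a subquotient of a fixed number of copies of M_{n−ℓ} ⊕ ⋯ ⊕ M_n.

**(D2)** Ext^i(S,M) ≅ Tor_{3−i}(M,S)(ℓ) as graded vector spaces. Hence modules of projective dimension at most 2 have zero socle. A finite-dimensional module T is perfect, E^iT = 0 for i ≠ 3, and E³T is finite-dimensional.

**(D3)** Local cohomology H^i_𝔪(M) = colim Ext^i(A/A_{≥n}, M) is isomorphic to Tor_{3−i}(M,A*)(ℓ) as a graded vector space. On projectives it vanishes for i ≠ 3. For perfect M,

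$$H^i_{\mathfrak m}(M)\cong (E^{3-i}M)^*(\ell).$$

The saturation ΓM = colim Hom(A_{≥n}, M) fits into an exact sequence

$$0\to H^0_{\mathfrak m}M\to M\to\Gamma M\to H^1_{\mathfrak m}M\to0.$$

We have H^i_𝔪(ΓM) = 0 for i ≤ 1, and H^i_𝔪(ΓM) = H^i_𝔪(M) for i ≥ 2.

**(D4)** H_{π(i),j}(t) = −t^{−ℓ}H_{ji}(1/t). Consequently H_{π(i),π(j)} = H_{ij}.

Suppose m = GKdim A is finite. Then the poles of H are roots of unity, and the GK dimension of a perfect module is the order of the pole of its Hilbert series at 1 [RR2].

**Lemma 2.1.** *The integer m is odd and at least 3.*

*Proof.* The total Hilbert series satisfies H_A(t) = −t^{−ℓ}H_A(1/t), so m is odd. This identity also shows that H_A has degree −ℓ as a rational function. Hence dim A_n agrees with a quasi-polynomial for all n > −ℓ.

If m = 1, the quasi-polynomial is periodic. It vanishes for −ℓ < n < 0, so A vanishes in ℓ−1 consecutive positive degrees. Since arrows have degree less than ℓ, A is then finite-dimensional. This contradicts (D2). ∎

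### Rank and degree

From here to the end of Section 6, assume the hypotheses of Theorem A. All asymptotics are as t → 1⁻.

Since Q is connected, there are rational numbers δ_i = δ_{π(i)} ≥ 0 such that h_j/h_i is a positive rational constant times t^{δ_j−δ_i}(1 + O((1−t)²)). The slope condition says that deg a + δ_j − δ_i > 0 for every arrow a: i → j.

Choose an integer L > 0 such that every c_i = Lδ_i is an integer. Regrade A by placing e_iA_ne_j in degree Ln + c_j − c_i. All arrows still have positive degree. The new grading is again twisted 3-Calabi–Yau, with ℓ replaced by Lℓ. Old graded modules can be regraded accordingly, so it suffices to prove Theorem A for the new grading. We use it from now on.

For right and left modules respectively, put

$$h_M=\sum_{i,n}w_i\dim(M_ne_i)\,t^{n-c_i},\qquad h_M=\sum_{i,n}w_i\dim(e_iM_n)\,t^{n+c_i}.$$

Then h_{e_iA} = t^{−c_i}h_i(t^L). So there are positive integers r_i and a function h ∈ ℚ(t), with a pole of order m at 1, such that

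$$h_{e_iA}=\big(r_i+O((1-t)^2)\big)h,\qquad h_{Ae_i}=\big(r_i+O((1-t)^2)\big)\tilde h. \tag{2}$$

Here h̃(t) = −t^{−ℓ}h(1/t). The second formula follows from the first, because (D4) gives h_{Ae_i}(t) = −t^{−ℓ}h_{e_iA}(1/t).

For a perfect complex X, define h_X by alternating sums. Define its *rank* and *degree* by

$$h_X/h=\operatorname{rk}X+(1-t)\deg X+O((1-t)^2),$$

using h̃ for left modules. These are additive and integer valued, since e_iA(−n) has rank r_i and degree −nr_i.

A perfect module has nonnegative rank. If its rank is zero, its degree is nonnegative. Finite-dimensional modules have rank and degree zero, since m ≥ 3.

For X^∨ = RHom(X,A) we have

$$(h_{X^\vee}/\tilde h)(t)=(h_X/h)(1/t). \tag{3}$$

So duality preserves rank and negates degree.

## 3. Coherence

Let M be a bounded-below, locally finite module with minimal resolution

$$0\to F_2\to F_1\to F_0\to M\to 0,$$

where F_2 is finitely generated. The modules F_0 and F_1 may be infinitely generated. Write F^{≤n} and F^{<n} for the summands generated in the indicated degrees. Let a_n and b_n be the ranks of the parts of F_0 and F_1 generated in degree n.

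For all large n, and for every n if F_2 = 0, minimality gives a subcomplex

$$0\to F_2\to F_1^{\le n}\to F_0^{<n}.$$

It resolves its cokernel M^{(n)}, which is therefore a perfect module. Put

$$s_n=\operatorname{rk}M^{(n)}\ge0,\qquad \rho_n=s_n+a_n=\operatorname{rk}F_2+\sum_{j\le n}(a_j-b_j).$$

**Lemma 3.1.**

(a) *If h_M = O(h), then liminf s_n < ∞.*

(b) *If h_M = O((1−t)h), then M is perfect of rank zero.*

(c) *If F_2 = 0 and F_0, F_1 are generated in degrees at most n, then*

$$\deg M+n\operatorname{rk}M=\sum_{j<n}(s_j+a_j)\ge0.$$

*In particular, a nonzero perfect module of rank zero and projective dimension at most 1 has positive degree.*

*Proof.* For n at least some n_0, we have a_n ≤ ρ_n and b_{n+1} = ρ_n − s_{n+1} ≤ ρ_n. Put R(t) = Σ_{n≥n_0} ρ_nt^n. In cases (a) and (b), all the series involved converge on (0,1), by (D1). By (2),

$$\frac{h_M}{h}=\operatorname{rk}F_2+\sum_n(a_n-b_n)t^n+O((1-t)^2)\sum_n(a_n+b_n)t^n+O(1-t).$$

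Summation by parts, together with the bounds on a_n and b_n, gives

$$h_M/h=(1-t)\big(1+O(1-t)\big)R(t)+O(1-t).$$

In case (a), (1−t)R(t) is bounded, so ρ_n does not tend to infinity. In case (b), R(t) is bounded. The nonnegative integers ρ_n then vanish for large n, and so do a_n and b_n.

For (c), both sides equal Σ_j (n−j)(a_j − b_j). The last assertion follows by taking n large. ∎

**Theorem 3.2.** *Let f: Y → Z be a map of finitely generated projectives, with kernel K.*

(a) *K is perfect. Thus A is graded coherent on both sides.*

(b) *If Y and Z are generated in degrees ≥ 0, then deg K ≤ 0.*

(c) *If K ≠ 0, then rk K > 0.*

*Proof.* After a shift, assume Y and Z are generated in degrees ≥ 0. As a second syzygy, K has a minimal resolution 0 → F_1 → F_0 → K → 0. Fix n and put V = K^{(n)}. We first show that deg V ≤ 0.

By (D3),

$$H^2_{\mathfrak m}(V)=\ker\big(H^3_{\mathfrak m}F_1^{\le n}\to H^3_{\mathfrak m}F_0^{<n}\big)\subseteq H^2_{\mathfrak m}(K)\cong H^0_{\mathfrak m}(\operatorname{coker}f).$$

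The last module lives in degrees ≥ 0. By local duality, E¹V lives in degrees ≤ −ℓ. Being finitely generated, E¹V is finite-dimensional. By (D1), each Tor_i(S,E¹V) lives in degrees ≤ 0.

Now consider

$$0\to E^0V\to E^0F_0^{<n}\to E^0F_1^{\le n}\to E^1V\to0. \tag{4}$$

The projective E⁰F_0^{<n} is generated in degrees ≤ 0. So E⁰V is perfect of projective dimension at most 1, and its minimal resolution is generated in degrees ≤ 0. Lemma 3.1(c) gives deg E⁰V ≥ 0. By (3) and (4),

$$\deg V=-\deg E^0V\le0.$$

Applying Lemma 3.1(c) to V itself, we obtain the following inequality for the numbers attached to K:

$$\sum_{j<n}(s_j+a_j)\le n\,s_n\qquad\text{for every }n. \tag{5}$$

Since h_K ≤ h_Y, the integer s = liminf s_n is finite by Lemma 3.1(a). Choose n_0 ≥ 0 such that s_j ≥ s for j ≥ n_0. For the infinitely many n > n_0 with s_n = s, inequality (5) gives

$$\sum_{n_0\le j<n}a_j\le n_0s.$$

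Hence F_0 is finitely generated. So is F_1, because every s_n is nonnegative. This proves (a).

Now K = K^{(n)} for large n, which proves (b). Part (c) follows from (b) and Lemma 3.1(c). ∎

Let gr A be the category of finitely presented graded modules. It is now known to be abelian. Its objects are perfect, and each E^iM is a finitely presented left module.

## 4. Modules of grade at least two have rank zero

**Theorem 4.1.** *If C ∈ gr A and E⁰C = E¹C = 0, then rk C = 0.*

The idea is that ΓC is locally finite but is generated in arbitrarily negative degrees. We show that this is incompatible with positive rank.

*Proof.* Suppose rk C > 0. Let 𝒬 be the Serre quotient of gr A by the modules of rank zero. Every object of 𝒬 has finite length, at most its rank. Choose a simple quotient Y of C in 𝒬, and form the graded A-module

$$U=\bigoplus_{n\in\mathbb Z}\mathrm{Hom}_{\mathcal Q}(A(-n),Y).$$

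For M ∈ gr A, degree-preserving maps satisfy

$$\mathrm{Hom}_{\mathrm{Gr}A}(M,U)=\mathrm{Hom}_{\mathcal Q}(M,Y), \tag{6}$$

because both sides are left exact and they agree on projectives. The inclusion A_{≥n} → A is invertible in 𝒬. Therefore

$$\mathrm{Hom}(S,U)=\mathrm{Ext}^1(S,U)=0,\qquad \Gamma U=U. \tag{7}$$

*Step 1: U is finite-dimensional over a graded division ring.*

The complex 0 → A(−ℓ) → P_2 → P_1 → A → 0 is exact in 𝒬. Using its shifts in both directions, we see that every composition factor of every A(n) occurs in A ⊕ A(−1) ⊕ ⋯ ⊕ A(−ℓ). So 𝒬 has finitely many simple objects, and Y(d) ≅ Y for some d > 0.

The graded division ring D = ⊕_n Hom_𝒬(Y,Y(n)) acts on U on the left, commuting with A. Each U_n has dimension at most rk A over D_0, and D_d ≠ 0. Hence e = dim_D U is finite.

*Step 2: any two nonzero graded submodules of U intersect.*

Nonzero homogeneous elements u, u′ define epimorphisms A(−n) → Y and A(−n′) → Y in 𝒬. Their fibre product is represented by a finitely generated submodule of A(−n) ⊕ A(−n′). Its two maps to Y coincide and are nonzero. By (6), uA ∩ u′A ≠ 0.

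It follows that a minimal nonzero graded (D,A)-sub-bimodule U′ of U is contained in every nonzero graded sub-bimodule. Let 𝔮 be the annihilator of U′ in A.

*Step 3: dim (A/𝔮)_n is bounded.*

Let u ∈ U be nonzero and homogeneous. The D-subspaces DuA_{≤jℓ}, for j = 0, 1, …, increase strictly until they become A-stable. Hence DuA_{≤eℓ} = DuA ⊇ U′. Any element of A that kills uA_{≤eℓ} therefore lies in 𝔮. Letting b run over a homogeneous basis of A_{≤eℓ}, we get

$$\dim(A/\mathfrak q)_n\le\sum_b\dim(uA)_{\deg u+\deg b+n}. \tag{8}$$

We now use the hypothesis on C. By (D3), ΓC is locally finite and all its local cohomology vanishes. Thus ΓC ⊗^L A* = 0. Dualizing the resolution in (D1) gives a finite coresolution of S by summands of sums of shifts of A*. Therefore ΓC ⊗^L S = 0, and in particular ΓC = (ΓC)𝔪.

By (6) and (7), the map C → Y induces a nonzero map ΓC → U. Its image J is locally finite, and J = J𝔪. So whenever J_j ≠ 0, there is j′ with j − ℓ < j′ < j and J_{j′} ≠ 0.

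For every large n we may therefore choose a nonzero u ∈ J with −n ≤ deg u < −n + ℓ. Then (8) gives

$$\dim(A/\mathfrak q)_n\le\beta:=\dim A_{\le e\ell}\cdot\max_{0\le j\le(e+1)\ell}\dim J_j.$$

*Step 4: dim_k D_0 ≤ β.*

Choose a nonzero homogeneous u_0 ∈ U′. Then dim (u_0A)_n ≤ β for large n. Let α_1, …, α_s ∈ D_0 be linearly independent over k.

By Step 2, the module ⋂_i α_i^{−1}(u_0A) is nonzero. It has zero socle, so it contains nonzero homogeneous elements u of arbitrarily large degree. The elements α_1u, …, α_su lie in one graded piece of u_0A. They are linearly independent because D_0 is a division ring. Hence s ≤ β.

*Step 5: the contradiction.*

By Steps 1 and 4, dim_k U_n is bounded. Put M = U_{≥0}. By (7), M is nonzero, its socle is zero, and Ext¹(S,M) = Hom(S,U/M). The socle of U/M lies in degrees between −ℓ and 0, so this space is finite-dimensional.

By (D2), Tor_3(M,S) = 0 and Tor_2(M,S) is finite-dimensional. Moreover h_M = O((1−t)^{−1}) = O((1−t)h). Lemma 3.1(b) shows that M lies in gr A and has rank zero. Then (6) says that the inclusion M → U is zero, which is absurd. ∎

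## 5. The GK dimension is three

**Proposition 5.1.** *For M ∈ gr A, the module E³M is finite-dimensional, and*

$$\operatorname{rk}E^1M=\operatorname{rk}E^2M=\deg E^2M=0.$$

*Consequently*

$$\operatorname{rk}E^0M=\operatorname{rk}M,\qquad \deg M+\deg E^0M=\deg E^1M\ge0. \tag{9}$$

*Proof.* The module E³M is finitely generated, and it is bounded above by (D3). So it is finite-dimensional.

Consider the spectral sequence with terms E^pE^qM in total degree p − q, which converges to M in degree zero. Work modulo finite-dimensional modules. Then only 0 ≤ p, q ≤ 2 occur, and the only possible differentials are E⁰E^qM → E²E^{q+1}M. So, modulo finite-dimensional modules, E⁰E²M and E¹E²M vanish and E⁰E¹M embeds in E²E²M.

Put C = E²M, and let F_• be its minimal resolution. The finite-dimensional module E⁰C lies in a projective, so it is zero. Then coker(E⁰F_0 → E⁰F_1) has projective dimension at most 1. It contains the finite-dimensional module E¹C, so E¹C = 0 as well.

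By Theorem 4.1, rk C = 0. By (3), the rank-zero modules C and E²C have opposite degrees. Both degrees are nonnegative, so both are zero.

It follows that E⁰E¹M has rank zero. Applying (3) to E¹M gives rk E¹M = −rk E¹E¹M, so rk E¹M = 0. Finally, (9) follows from (3) applied to M. ∎

For a perfect module M, let v_M be the row vector of Hilbert series of the spaces Me_i. Put

$$\kappa_M(t)=v_M(t)\,p(t)\,r=\sum_j\kappa_jt^j,\qquad r=(r_1,\dots,r_q)^T.$$

Thus κ_j is the alternating sum of the ranks of the projectives generated in degree j in the minimal resolution of M.

**Lemma 5.2.** *If M ∈ gr A has zero socle, then κ_M(t)/(1−t)² has nonnegative coefficients.*

*Proof.* The minimal resolution F_• has length at most 2. Fix y, and let X = F_•^{≤y}(y). The coefficient of t^{y−1} is

$$\sum_{j\le y}(y-j)\kappa_j=\deg X.$$

We have H_2X = 0. The module H_1X is the kernel of

$$(F_2/F_2^{\le y})(y)\to(F_1/F_1^{\le y})(y).$$

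These projectives are generated in positive degrees, so deg H_1X ≤ 0 by Theorem 3.2(b).

The module E⁰H_0X is the kernel of a map between left projectives generated in degrees ≥ 0. So its degree is also nonpositive, and (9) gives deg H_0X ≥ 0. Therefore deg X = deg H_0X − deg H_1X ≥ 0. ∎

**Proposition 5.3.** *m = 3.*

*Proof.* The vector p(t)(h_{e_iA})_i equals (w_it^{−c_i})_i. Dividing by h and using (2) gives p(t)r = O((1−t)²). So

$$u(t)=p(t)r/(1-t)^2$$

is a polynomial vector, and u(0) = r.

Let P = ⊕_i e_iA(−c_i)^{⊕w_i} and v = v_P. The j-th entry of v is h_{Ae_j}, so

$$v=\tilde h\,\big(r^T+O((1-t)^2)\big). \tag{10}$$

Apply Lemma 5.2 to P_{≥n}. The series v_{P_{≥n}}u has nonnegative coefficients, and its coefficient of t^n is Σ_i r_i dim P_ne_i. Summing over n ≥ 0 gives

$$v\,r\le(v+tv')\,u\qquad(0<t<1). \tag{11}$$

Since vu = κ_P/(1−t)², the right side equals −t·vu′ + O((1−t)^{−3}).

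Suppose m ≥ 5. By (10),

$$r^Tu=vu/\tilde h+O((1-t)^2)=O((1-t)^2).$$

Hence r^Tu′(1) = 0, and vu′ = o(h̃). So the right side of (11) is o(h̃), whereas its left side is asymptotic to (r^Tr)h̃. This contradiction and Lemma 2.1 give m = 3. ∎

## 6. Proof of Theorem A

Write ∂M for the GK dimension of M ∈ gr A. Since m = 3, the condition ∂M ≤ 2 means rk M = 0, and ∂M ≤ 1 means rk M = deg M = 0. Proposition 5.1 therefore says that

$$\partial(E^iM)\le3-i. \tag{12}$$

We claim also that

$$E^iM=0\quad\text{for } i<3-\partial M. \tag{13}$$

For ∂M = 0 this is (D2). If ∂M ≤ 2, then E⁰M has rank zero by (9), so it vanishes by Theorem 3.2(c).

Now let ∂M ≤ 1, and let F_• be the minimal resolution of M. By Proposition 5.1, E¹M has rank and degree zero. It is a submodule of coker(E⁰F_0 → E⁰F_1), which has projective dimension at most 1. The quotient embeds in E⁰F_2, so it has projective dimension at most 2. Hence E¹M has projective dimension at most 1, and Lemma 3.1(c) gives E¹M = 0. This proves (13).

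For ∂M ≤ d, define the multiplicity

$$\mu_d(M)=\lim_{t\to1}(1-t)^{d-3}\,h_M/h.$$

It is additive. It is positive if M ≠ 0 and ∂M = d, and zero if ∂M < d. Its values are rationals with bounded denominator, because h_M/h is a ℤ[t^{±1}]-combination of the finitely many functions h_{e_iA}/h. By (3), (12) and (13),

$$\mu_d(E^{3-d}M)=\mu_d(M). \tag{14}$$

**A is noetherian.** Suppose M_1 ⊊ M_2 ⊊ ⋯ are finitely generated graded submodules of some M ∈ gr A. Let d be the largest dimension that occurs infinitely often among the quotients M_{j+1}/M_j. After dividing by a suitable member of the chain, we may assume that ∂M_j ≤ d for all j. Then μ_d(M_j) → ∞.

On the other hand, consider the exact sequence

$$E^{3-d}M\to E^{3-d}M_j\to E^{4-d}(M/M_j).$$

By (12), its last term has μ_d = 0. So (14) gives μ_d(M_j) ≤ μ_d(E^{3−d}M) for all j, a contradiction. Thus A is graded noetherian, and hence noetherian, on both sides.

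**A is Cohen–Macaulay and Auslander regular.** By (13) and (14), the least i with E^iM ≠ 0 is 3 − ∂M, for every M ≠ 0. This is the Cohen–Macaulay condition. Combined with (12), it shows that every submodule of E^iM has grade at least i. This is the Auslander condition.

**A is prime.** For M, M′ ∈ gr A, the space Ext¹(M,M′) is filtered by subquotients of Tor_{i−1}(M′,E^iM), with i ≥ 1. Since M′ is perfect, (12) shows that Ext¹(M,M′) has growth dimension at most 2. If M embeds in a finitely generated projective F, then E¹M ≅ E²(F/M), and the bound improves to 1.

Let 𝔞 be a graded ideal with left annihilator 𝔟. Left multiplication and the exact sequence 𝔞 → End(𝔞_A) → Ext¹(A/𝔞,𝔞) give an injection

$$A/(\mathfrak a+\mathfrak b)\hookrightarrow\mathrm{Ext}^1(A/\mathfrak a,\mathfrak a). \tag{15}$$

If 𝔞² = 0, then 𝔞 ⊆ 𝔟, so A/𝔟 has dimension at most 2. The finitely generated left A/𝔟-module 𝔞 then has dimension at most 2, and (13) forces 𝔞 = 0. It follows that the left and right annihilators of any graded ideal coincide and meet that ideal trivially.

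Suppose A is not prime. Then there are nonzero graded ideals 𝔞 and 𝔟, each the annihilator of the other. Both are finitely generated on the left, so A/𝔞 and A/𝔟 embed in finitely generated right projectives. By (15), T = A/(𝔞+𝔟) has ∂T ≤ 1. By (13), E¹T = 0, so the sequence

$$0\to A\to A/\mathfrak a\oplus A/\mathfrak b\to T\to0$$

splits. Thus T embeds in a projective, and E⁰T = 0 forces T = 0. So A = 𝔞 × 𝔟, contradicting the connectedness of Q.

**Piecewise domains.** If all h_j/h_i equal 1 at t = 1, we may take every r_i = 1. By (13), nonzero submodules of projectives have positive rank. So a nonzero map e_jA(−n) → e_iA has an image of rank 1 and a kernel of rank 0, and the kernel vanishes. Passing to leading terms handles inhomogeneous elements. ∎

## 7. Proof of Corollary B

We return to the original grading and check that the slopes are positive.

**Case 1.** Let r be a common positive eigenvector. The two eigenvalues agree, so Mr = M^Tr = λr. The numbers r_iM_{ij}r_j form a circulation that is positive on every arrow. Hence Q is strongly connected, and r is its unique Perron vector up to scale. Since Π commutes with M, we get Πr = r. By (1),

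$$H(t)\,r=\frac{r}{1-\lambda t+\lambda t^{\ell-1}-t^\ell}.$$

By Lemma 2.1, the denominator has a multiple root at 1. This gives λ = ℓ/(ℓ−2), so r can be chosen integral. With w = r, every h_j/h_i is a positive constant, and the slopes are positive.

If M is normal, a nonnegative Perron vector of M is also an eigenvector of M^T, and connectedness makes it positive. For a regular quiver, use the constant vector. For a McKay quiver, use the dimensions of the irreducible representations.

**Case 2.** The slope condition depends only on the type. So we may assume that A is itself a piecewise domain of GK dimension 3. Take all w_i = 1, and let a: i → j be an arrow of degree d.

Multiplication by a embeds e_jA(−d) in e_iA. By (D4), e_{π(j)}Ae_i ≠ 0, so a shift of e_iA embeds in e_{π(j)}A. Since h_{π(j)} = h_j, it follows that h_j/h_i equals 1 at t = 1. In particular, every h_i has a triple pole there.

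The cokernel C of e_jA(−d) → e_iA has Hilbert series

$$f=h_i\,(1-t^dh_j/h_i).$$

So the derivative of t^dh_j/h_i at 1 is nonnegative. If it is zero, then f has at most a simple pole at 1.

The dual map Ae_i → Ae_j(d) is also injective. By (D4), its cokernel has Hilbert series t^{−ℓ}f(1/t). If f had a simple pole, this series would be negative near 1, which is impossible. If f had no pole, C would be a nonzero finite-dimensional module of projective dimension 1, contrary to (D2). So the derivative is positive.

A consistent dimer algebra on a torus is 3-Calabi–Yau of GK dimension 3. It embeds in a matrix ring over Laurent polynomials, with the e_i as diagonal matrix units [Br, Bo2]. It is therefore a piecewise domain.

**Case 3.** Let ℰ_1, …, ℰ_q be a thread of the helix, on a surface with canonical class K. The rolled-up algebra is 3-Calabi–Yau [BS], with

$$e_iAe_j=\bigoplus_{n\ge0}\mathrm{Hom}(\mathcal E_j,\mathcal E_i(-nK)).$$

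The n-th summand has degree i − j + nq, and ℓ = q. Let r_i be the rank of ℰ_i, and let σ_i = −K·c_1(ℰ_i)/r_i be its slope. By Riemann–Roch, the n-th summand has dimension

$$\tfrac12K^2\,r_ir_j\Big(n+\frac{\sigma_i-\sigma_j}{K^2}+\frac12\Big)^2+O(1).$$

Take all w_i = 1. For an arrow a in that summand, t^{deg a}h_j/h_i has value r_j/r_i at 1. Its logarithmic derivative there is

$$q\,(nK^2+\sigma_i-\sigma_j)/K^2.$$

This is a positive multiple of the slope difference between the target ℱ and the source ℰ of the corresponding map of bundles.

Since 0 < deg a < q, the pair (ℰ,ℱ) lies in a single thread. So

$$0<\dim\mathrm{Hom}(\mathcal E,\mathcal F)=\chi(\mathcal E,\mathcal F)-\chi(\mathcal F,\mathcal E)=\operatorname{rk}\mathcal E\,\operatorname{rk}\mathcal F\,\big(\sigma(\mathcal F)-\sigma(\mathcal E)\big).$$

The slopes are therefore positive. ∎

## 8. Proof of Theorem C

We use Keller's theorem [Ke] in the following form. Let B be homologically smooth, with RHom_{B^e}(B,B^e) = Θ[−2], where Θ is a bimodule that is free on one side. Then the 3-Calabi–Yau completion of B is the ordinary tensor algebra T_BΘ, and it is 3-Calabi–Yau.

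Let R = k⟨x_1,x_2⟩, R′ = k⟨y_1,y_2⟩ and B = R ⊗ R′. We have RHom_{R^e}(R,R^e) = Θ_R[−1], where the bimodule Θ_R has generators x_1*, x_2* and the single relation Σ_i [x_i,x_i*] = 0. Using this relation to eliminate x_1*x_1 shows that Θ_R is free as a left R-module.

Hence Θ = Θ_R ⊗ Θ_{R′} is left free over B, and so is the 3-Calabi–Yau algebra A = T_BΘ. This algebra is connected graded, with generators x_i, y_j and u_{ij} = x_i* ⊗ y_j* in degree 1.

The following module is the algebra analogue of the familiar incoherence of a product of two free groups:

$$M=B/\big((x_1-y_1)B+x_2B+y_2B\big).$$

Its generator g satisfies gx_1^n = gy_1^n for all n, so x_2 and y_2 kill all these elements. Hence M ≅ k[z], with x_1, y_1 acting as z and x_2, y_2 acting as zero. The ratio of Hilbert series

$$H_M/H_B=(1-2t)^2/(1-t)$$

is not a polynomial. So the minimal resolution of M has infinite total rank.

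Tensoring this resolution with A gives the minimal resolution of M ⊗_B A. That module is finitely presented but not perfect. Since A has finite global dimension, A is not graded coherent. ∎
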